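\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theoreme}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp boundary regularity for the inviscid limit\\ in the energy norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vanishing viscosity limit in Kato's formulation, where the data converge in $L^2$ and the forces tend to zero in $L^1_tL^2_x$. In a simply connected planar domain of class $C^{1,\beta}$ with Navier condition, the limit holds for all Euler flows with bounded vorticity if and only if the normal is in the Zygmund class. If this regularity fails at a single point where the fluid slips, then the whole kinetic energy can be dissipated in a time independent of the viscosity, for every friction coefficient and for the no-slip condition. The proof relies on a description of all the weak inviscid limits in an arbitrary bounded Lipschitz domain of the plane.
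\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain of $\R^2$. This paper deals with the limit $\eps\to0$ in the Navier-Stokes system
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=\eps\Delta u+f,\quad\nabla\cdot u=0,\quad x\in\Omega,
\end{equation}
supplemented with the Navier condition
\begin{equation}\label{N}
u\cdot n=0,\quad (Su\,n)_\tau=-\alpha u_\tau,\quad x\in\partial\Omega .
\end{equation}
Here $n$ is the outward normal and $Su=\frac12(\nabla u+\nabla u^t)$. The friction $\alpha\in[0,\infty]$ may depend on $\eps$, and $\alpha=\infty$ stands for the no-slip condition.

For a smooth boundary and a fixed finite friction, the limit is well understood. Convergence to the Euler flow is proved in \cite{CMR}, \cite{IP}, and Masmoudi and Rousset \cite{MR} obtained uniform conormal and Lipschitz bounds in three-dimensional domains of class $C^{m+2}$, $m>6$. The energy method gives convergence in $L^2$ as soon as $\eps\alpha\to0$, see \cite{Paddick}. For the no-slip condition, Kato \cite{Kato} showed that convergence to a smooth Euler flow is equivalent to the vanishing of the dissipation. Much less is known for irregular walls, although roughness is one of the main reasons for using \eqref{N}. A positive result for smooth data and a wall with small fast oscillations is given in \cite{GLNR}.

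We address two questions. Which walls are regular enough for the inviscid limit to hold? And what are the possible weak limits of Leray solutions? The second one is recalled as an open problem in the introduction of \cite{MR}. We answer both in the plane, in the setting of \cite{Kato}, which allows the perturbations that the energy estimate does not see.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$. Let $\D$ be the space of smooth divergence free fields with compact support in $\Omega$, let $H$ be its closure in $L^2$ and let $\PP$ be the orthogonal projection on $H$. The notation $C^\infty(I;\D)$ includes that the support stays in a compact subset of $\Omega$ for bounded times. A family $u^\eps$ of Leray solutions of \eqref{NS}, \eqref{N} with forces $f^\eps$ is \emph{admissible with datum} $u_0\in H$ if
\[
\|u^\eps(0)-u_0\|+\int_0^T\|f^\eps\|\,dt\to0\quad\text{for every }T.
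\]
It \emph{converges weakly} to $v$ if $(u^\eps(t)-v(t),\varphi)\to0$ locally uniformly in $t\ge0$, for every $\varphi\in H$.

An \emph{Euler flow with bounded vorticity} is a locally Lipschitz map $U:[0,\infty)\to H$ such that $\omega=\curl U$ is bounded for bounded times and
\begin{equation}\label{Euler}
\partial_tU+\PP(\omega U^\perp)=0,\qquad U^\perp=(-U_2,U_1).
\end{equation}
Such flows conserve $\|U\|$. We refer to \cite{Yudovich}, \cite{GL} for their existence.

Assume now that $\Omega$ is of class $C^{1,\beta}$ for some $\beta\in(0,1)$, and let $s$ be the arclength on the boundary. We say that a boundary arc is \emph{Zygmund} if on this arc
\begin{equation}\label{Z}
|n(s+r)+n(s-r)-2n(s)|\le Cr .
\end{equation}
We denote by $\Sigma$ the set of boundary points which belong to no open Zygmund arc. Our main result shows that this set decides the inviscid limit.

\begin{theoreme}\label{main}
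Let $\Omega$ be simply connected and of class $C^{1,\beta}$. Let $U$ be an Euler flow with bounded vorticity and $U_0=U(0)$.
\begin{enumerate}
\item[(i)] If $\Sigma=\emptyset$ and $\eps\alpha\to0$, every admissible family with datum $U_0$ converges to $U$ in $L^\infty(0,T;L^2)$ for every $T$.
\item[(ii)] Assume that $U_0(x_0)\ne0$ for some $x_0\in\Sigma$. Then there are $T_*<\infty$ and fields $u^\eps\in C^\infty([0,\infty);\D)$ which form, for every choice of $\alpha\in[0,\infty]$, an admissible family with datum $U_0$, and which satisfy
\[
u^\eps(t)=0\quad\text{for }t\ge T_*,\qquad
\eps\int_0^{T_*}\|\nabla u^\eps\|^2\,dt\to\frac12\|U_0\|^2 .
\]
This family converges weakly to a field $v$ such that $\|v(t)\|<\|U(t)\|$ for all $t>0$.
\end{enumerate}
\end{theoreme}

By the Hopf lemma, the steady flow with $\omega=1$ vanishes nowhere on $\partial\Omega$. Hence, when $\eps\alpha\to0$, \emph{the inviscid limit holds for all Euler flows with bounded vorticity if and only if the boundary is Zygmund}. For the no-slip condition, it fails in every domain of the theorem which is not Zygmund.

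The criterion is not about the size of the curvature. Consider two boundaries which are smooth except at the origin, near which they are given by
\[
x_2=x_1^2\log|x_1|\qquad\text{and}\qquad x_2=x_1|x_1|\log\log\frac1{|x_1|}.
\]
Both are in $W^{2,p}$ for all $p<\infty$, and the first has the larger curvature. The limit holds for the first one and fails for the second one. We can also have $\Sigma=\partial\Omega$ with a boundary which is $C^{1,\beta}$ for all $\beta<1$. An example is the polar curve $r=1+\sum_{k\ge1}k4^{-k}\cos(2^k\theta)$, since the dyadic blocks of $r'$ are $O(2^{-k})$ on no interval.

To describe all the weak limits, we use as test functions the tangent fields with bounded strain,
\[
\T=\{\varphi\in H,\ S\varphi\in L^\infty(\Omega)\}.
\]
In $\|S\varphi\|_\infty$, matrices are measured with the operator norm. For $u_0\in H$, let $\Sol(u_0)$ be the set of weakly continuous $v:[0,\infty)\to H$ such that $v(0)=u_0$, $\|v(t)\|\le\|u_0\|$ and, for every $\varphi\in\T$, the function $(v,\varphi)$ is Lipschitz in time with
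\begin{equation}\label{S}
\Big|\frac d{dt}(v,\varphi)-\int_\Omega v\otimes v:S\varphi\Big|\le\big(\|u_0\|^2-\|v\|^2\big)\|S\varphi\|_\infty\quad\text{a.e.}
\end{equation}
This is a variant of the energy-variational solutions of \cite{EL}, \cite{ELW}, which go back to \cite{DM}, \cite{Lions}. The boundary enters only through $\T$.

\begin{theoreme}\label{char}
Let $\Omega$ be a bounded Lipschitz domain and $u_0\in H$.
\begin{enumerate}
\item[(i)] Every $v\in\Sol(u_0)$ is the weak limit of a family $u^\eps\in C^\infty([0,\infty);\D)$ which is admissible with datum $u_0$ for every choice of $\alpha$.
\item[(ii)] Assume either that $\eps\alpha\to0$, or that $\Omega$ is $C^{1,\beta}$ with $\Sigma=\partial\Omega$. Then the weak limits along sequences $\eps\to0$ of admissible families with datum $u_0$ are exactly the elements of $\Sol(u_0)$.
\end{enumerate}
\end{theoreme}

In particular, for a nowhere Zygmund wall the no-slip limits are completely determined, and they are the same as for perfect slip.

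Let us say what is not proved. The no-slip problem in a smooth domain is not settled here. The perturbations of the data and the vanishing forces are used in an essential way, so Theorem \ref{main} (ii) says nothing about the unforced solutions with the fixed datum $U_0$. In dimension three we only treat cylinders, see Remark \ref{cyl}.

The closest earlier results concern weak solutions of the Euler equation. Bardos, Sz\'ekelyhidi and Wiedemann \cite{BSW} showed that a wall can destroy weak-strong uniqueness. Sz\'ekelyhidi and Wiedemann \cite{SW} generated every measure-valued solution by weak solutions. On the torus, Armegioiu \cite{Arm} recently proved that a steady flow is unique among admissible solutions exactly when its longitudinal increments satisfy an Osgood condition. He also uses the duality between positive stresses and fields of bounded strain. The non-unique solutions in these works come from convex integration and are not obtained as viscous limits. Note also that no Osgood type relaxation of \eqref{Z} is possible: the limit fails however slowly the constant diverges. The steering of ideal flows by small forces was introduced by Shnirelman \cite{Sh}. The use of thin jets to carry a stress comes from \cite{DS}, and that of a single fast structure acting through its time average from \cite{BCK}.

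The proof has three parts. When the wall is Zygmund, the conformal radius is the stream function of a field of $\T$ which does not vanish on the boundary, because its strain is given by the Schwarzian derivative of the Riemann map. This allows us to run a Yudovich type argument in $\Sol(U_0)$. At a point of $\Sigma$, on the contrary, all the fields of $\T$ vanish. The wall can then exert a tangential point force which \eqref{S} does not detect. The energy taken from the flow by this drag pays for the stress needed to transmit it to the fluid. Finally, we realize any element of $\Sol(u_0)$ by smooth flows. All the missing energy is stored in one thin and fast closed jet, whose centrifugal force acts on the surrounding fluid. The key point is that this jet can be moved from any closed curve to any other one, almost instantly and at almost no cost.

Section \ref{secL2} contains the energy estimate and its consequences. Zygmund boundaries are studied in section \ref{secZ} and the other ones in section \ref{secsing}. The jet is constructed in section \ref{secjet}. Theorems \ref{char} and \ref{main} are proved in sections \ref{secchar} and \ref{secmain}.

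\section{The energy estimate}\label{secL2}

By the Korn inequality, $\T\subset W^{1,p}(\Omega)$ for all $p<\infty$. The fields of $\T$ are thus H\"older continuous on $\overline\Omega$, with any exponent less than one. A Leray solution satisfies
\begin{equation}\label{weak}
\frac d{dt}(u,\varphi)-\int_\Omega u\otimes u:S\varphi+2\eps(Su,S\varphi)+2\eps\alpha\int_{\partial\Omega}u\cdot\varphi=(f,\varphi)
\end{equation}
for $\varphi\in H\cap H^1$, and
\begin{equation}\label{energy}
\frac12\frac d{dt}\|u\|^2+2\eps\|Su\|^2+2\eps\alpha\int_{\partial\Omega}|u|^2=(f,u).
\end{equation}
When $\alpha=\infty$, the space $H^1$ is replaced by $H^1_0$ and the boundary terms are omitted.

\begin{prop}\label{nec}
Assume that $\eps\alpha\to0$ or that $\T\subset H^1_0$. Let $u^\eps$ be admissible with datum $u_0$. Then every sequence $\eps\to0$ has a subsequence along which $u^\eps$ converges weakly to an element of $\Sol(u_0)$. In particular, $\Sol(u_0)$ is never empty.
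\end{prop}

\begin{proof}
On bounded time intervals, \eqref{energy} gives $\|u^\eps(t)\|\le\|u_0\|+o(1)$ and bounds the integrals of the two dissipative terms. For $\varphi\in\T$, the last two terms on the left of \eqref{weak} are thus $O(\sqrt\eps)$ and $O(\sqrt{\eps\alpha})$ in $L^1_t$, and the second one is absent if $\varphi\in H^1_0$. Taking $\varphi\in\D$ and using the Ascoli theorem, we extract a weak limit $v$. For $\varphi\in\T$ and for each $t$, we have
\[
\Big|\int_\Omega(u^\eps\otimes u^\eps-v\otimes v):S\varphi\Big|\le\|u^\eps-v\|^2\|S\varphi\|_\infty+o(1)\le\big(\|u_0\|^2-\|v\|^2\big)\|S\varphi\|_\infty+o(1).
\]
We integrate \eqref{weak} between two times and obtain \eqref{S} in the limit. The last assertion follows from the case $\alpha=0$, $f^\eps=0$.
\end{proof}

\begin{rem}\label{reg}
Let $\Omega$ be simply connected and of class $C^{1,\beta}$. We shall use two classical facts. First, $\PP$ is bounded on $L^p$ for $1<p<\infty$, see \cite{SS}. Second, a field $a\in H$ with bounded curl is $\nabla^\perp\Psi$ with $\Psi\in H^1_0$, $\Delta\Psi\in L^\infty$, and hence $\|a\|_{C^\beta(\overline\Omega)}\le C\|\curl a\|_\infty$, see \cite[Theorems 8.33, 8.34]{GT}. By interpolation, Euler flows with bounded vorticity are H\"older continuous on $[0,T]\times\overline\Omega$.
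\end{rem}

\section{The case of a Zygmund boundary}\label{secZ}

In this section, $\Omega$ and $U$ are as in Theorem \ref{main} and $\Sigma=\emptyset$. By compactness, \eqref{Z} holds on the whole boundary. We shall prove:

\begin{theoreme}\label{uniq}
If $\Sigma=\emptyset$, then $\Sol(U_0)=\{U\}$.
\end{theoreme}

We work on a fixed interval $[0,T]$. We set $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\ell(r)=\log(2+1/r)$. Log-Lipschitz means with modulus of continuity $Cr\ell(r)$.

\subsection{The conformal radius}
We identify $\R^2$ with $\mathbb C$ and set $\partial=\frac12(\partial_1-i\partial_2)$. For a real function $\psi$ we have
\begin{equation}\label{strain}
|S\nabla^\perp\psi|=2|\partial^2\psi| .
\end{equation}
Let $\Phi$ be a conformal map of $\Omega$ onto the unit disc, and let $\varrho=(1-|\Phi|^2)/|\Phi'|$. We write $U=\nabla^\perp\Psi$ with $\Psi=0$ on $\partial\Omega$.

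\begin{lem}\label{conf}
We have
\[
C^{-1}d\le\varrho\le Cd,\qquad|\nabla\varrho|+|\partial^2\varrho|\le C,\qquad|\nabla^2\varrho|\le C\ell(d).
\]
Moreover, $U$ and $a=\Psi/\varrho$ are bounded and log-Lipschitz in $x$, uniformly on $[0,T]$.
\end{lem}

\begin{proof}
Let $K=\Phi^{-1}$. By the Kellogg-Warschawski theorem \cite[Theorems 3.5, 3.6]{Pom}, $K$ is $C^{1,\beta}$ on the closed disc and $K'$ does not vanish there. On the circle, $\arg K'(e^{i\theta})+\theta$ is the angle of the normal at $K(e^{i\theta})$. A Zygmund function is H\"older with every exponent less than one, so it remains Zygmund after a $C^{1,\beta}$ change of variable. Thus $F=\log K'$ has a Zygmund imaginary part on the circle. By Zygmund's theorems \cite[Theorems 5.3, 5.8]{Duren}, this implies $|F''(z)|\le C/(1-|z|)$. By integration, $|F'(z)|\le C\ell(1-|z|)$. Going back to $\Phi$, we find
\[
C^{-1}\le|\Phi'|\le C,\qquad|\Phi''|\le C\ell(d),\qquad|\Phi'''|\le C/d .
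\]
This gives the bounds on $\varrho$, $\nabla\varrho$ and $\nabla^2\varrho$, and shows that $\Phi'$ is log-Lipschitz.

Next, $\varrho=|y_1|^2-|y_2|^2$ with $y_1=(\Phi')^{-1/2}$ and $y_2=\Phi y_1$. These two holomorphic functions solve $y''=-\frac12\{\Phi\}y$, where $\{\Phi\}=\Phi'''/\Phi'-\frac32(\Phi''/\Phi')^2$ is the Schwarzian derivative. We obtain the classical identity $\partial^2\varrho=-\frac12\{\Phi\}\varrho$, whose right-hand side is bounded.

Finally, $\tilde\Psi=\Psi\circ K$ vanishes on the circle and has a bounded Laplacian in the disc, so $\nabla\tilde\Psi$ is log-Lipschitz \cite{Yudovich}. The same is true of $\tilde\Psi/(1-|z|^2)$, because near the circle $-\tilde\Psi/(1-|z|)$ is an average of the radial derivative of $\tilde\Psi$. We compose with $\Phi$ and multiply by $D\Phi$ or by $|\Phi'|$ to get the last assertion.
\end{proof}

\subsection{Approximation by fields of bounded strain}

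\begin{prop}\label{approx}
For small $\delta$ there is a Lipschitz map $W:[0,T]\to H$ with values in $\T$ such that, for almost every $t$,
\[
\|SW\|_\infty\le C\ell(\delta),\qquad\|W-U\|\le C\delta^{1/2},\qquad\|\PP(\partial_tW+2SW\,W)\|\le C\delta^{1/4}\ell(\delta).
\]
\end{prop}

\subsubsection*{Proof of Proposition \ref{approx}}
We write $\ell$ for $\ell(\delta)$. By \eqref{Euler} and Remark \ref{reg}, we have $\partial_tU+\omega U^\perp+\nabla\pi=0$ with $\partial_t\Psi$ bounded in $W^{1,4}_0$ and $\pi$ bounded in $W^{1,4}$. By the Hardy inequality, $\partial_t\Psi/d$ and $\partial_ta$ are bounded in $L^4$.

We extend $a$, $U$ and $\pi$ to the plane by reflection in local charts. This extension is linear and preserves $L^4$, $W^{1,4}$ and the log-Lipschitz class. A subscript $\delta$ denotes the convolution with an even mollifier supported in $B(0,\delta)$. Let $\chi$ be equal to $0$ for $d\le2\delta$ and to $1$ for $d\ge4\delta$, with $|\nabla^j\chi|\le C\delta^{-j}$. We set
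\[
W=\nabla^\perp\big(\chi\Psi_\delta+(1-\chi)\varrho\,a_\delta\big).
\]
We have $|a_\delta-a|\le C\delta\ell$, $|\nabla a_\delta|\le C\ell$ and $|\nabla^2a_\delta|\le C\ell/\delta$. Lemma \ref{conf} then gives $|\partial^2(\varrho a_\delta)|\le C\ell$ for $d\le5\delta$. For $d>\delta$, we have $|\nabla^2\Psi_\delta|\le C\ell$ and $|\Psi_\delta-\Psi|\le C\delta^2\ell$. In the strip $\delta<d<5\delta$, the difference $\varrho a_\delta-\Psi_\delta$ is therefore $O(\delta^2\ell)$, and its full Hessian is $O(\ell)$. By interpolation, its gradient is $O(\delta\ell)$ on the support of $\nabla\chi$. With \eqref{strain}, this proves the first estimate. The second one holds because $W$ is bounded and equals $U_\delta$ for $d>4\delta$.

The bounds on $\partial_t\Psi$ and $\partial_ta$ show that $\partial_tW$ is bounded in $L^4$. Let
\[
q=\pi_\delta-\tfrac12(|U|^2)_\delta-\tfrac12|U_\delta|^2,\qquad R=\partial_tW+2SW\,W+\nabla q .
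\]
Then $\|R\|_{L^4}\le C\ell$, so the $L^2$ norm of $R$ on $\{d\le4\delta\}$ is at most $C\delta^{1/4}\ell$. For $d>4\delta$, we use $2SW\,W=W\cdot\nabla W+\frac12\nabla|W|^2$ and the mollified Euler equation to get
\[
R=\nabla\cdot\big(U_\delta\otimes U_\delta-(U\otimes U)_\delta\big)=O(\delta\ell^2).
\]
The third estimate follows. \qed

\subsection{Proof of Theorem \ref{uniq}}
Let $v\in\Sol(U_0)$. We apply \eqref{S} with $\varphi=W(t_i)$ on each interval $[t_i,t_{i+1}]$ of a subdivision and let its step tend to zero. Since $SW$ is bounded and weakly-$*$ continuous in time, we obtain
\[
\frac d{dt}(v,W)\ge(v,\partial_tW)+\int_\Omega v\otimes v:SW-\big(\|U_0\|^2-\|v\|^2\big)\|SW\|_\infty .
\]
Set $w=v-W$ and
\[
Q=\tfrac12\|U_0\|^2-(v,W)+\tfrac12\|W\|^2=\tfrac12\|w\|^2+\tfrac12\big(\|U_0\|^2-\|v\|^2\big).
\]
We expand $v\otimes v$ and use $\int W\otimes W:SW=0$. This yields
\[
Q'\le2\|SW\|_\infty Q-(w,\partial_tW+2SW\,W)\le C_1\ell(\delta)\,Q+C\delta^{1/4}\ell(\delta).
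\]
As $Q(0)\le C\delta$, the Gronwall lemma gives $Q(t)\le C\delta^{1/4-C_1t}$. Letting $\delta\to0$, we find $v=U$ for $t\le1/(8C_1)$. Since $\|U\|$ is constant and $C_1$ is uniform on $[0,T]$, we can repeat the argument until we reach $T$. \qed

\section{The case of a boundary with a singular point}\label{secsing}

The goal of this section is the following counterpart of Theorem \ref{uniq}.

\begin{theoreme}\label{stop}
Under the assumptions of Theorem \ref{main} (ii), there are $v\in\Sol(U_0)$ and $T<\infty$ such that $\|v(t)\|<\|U_0\|$ for $t>0$ and $v(t)=0$ for $t\ge T$.
\end{theoreme}

\subsection{Test fields at a singular point}
After rescaling, small boundary patches of a $C^1$ domain are uniformly Lipschitz. The Korn inequality in $W^{1,4}$ and the Sobolev embedding therefore give the following. For $\varphi\in\T$, $x\in\partial\Omega$ and small $r$, there is a rigid field $R$, that is an affine field with $SR=0$, such that
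\begin{equation}\label{korn}
\sup_{\overline\Omega\cap \overline B(x,r)}|\varphi-R|\le Cr\|S\varphi\|_\infty ,
\end{equation}
where $C$ depends only on $\Omega$.

\begin{lem}\label{vanish}
If $\Omega$ is of class $C^{1,\beta}$, every $\varphi\in\T$ vanishes on $\Sigma$.
\end{lem}

\begin{proof}
Let $x(s)$ parametrize the boundary by arclength, and take $R$ as in \eqref{korn} at the point $x(s)$. Since $\varphi\in C^{1-\beta}(\overline\Omega)$, we have $|\nabla R|\le C_\varphi r^{-\beta}$. Consequently
\[
|\varphi(x(s+r))+\varphi(x(s-r))-2\varphi(x(s))|\le|\nabla R|\,|x(s+r)+x(s-r)-2x(s)|+C_\varphi r\le C_\varphi r .
\]
So the trace of $\varphi$ is Zygmund. It is also tangent to the boundary. Near a point where it does not vanish, $n=\pm\varphi^\perp/|\varphi|$ is a smooth function of a Zygmund function. Hence $n$ satisfies \eqref{Z} there, and the point is not in $\Sigma$.
\end{proof}

\subsection{Extraction of energy}

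\begin{prop}\label{drag}
Under the assumptions of Theorem \ref{main} (ii), there are $t_1>0$ and a Lipschitz map $v:[0,t_1]\to H$ with $v(0)=U_0$, which satisfies \eqref{S} with $u_0=U_0$ and
\[
\|U_0\|^2-\|v(t)\|^2\ge|U_0(x_0)|^2t^4 .
\]
\end{prop}

\subsubsection*{Proof of Proposition \ref{drag}}
We first note that if $a,b\in H$ have bounded curl and $\varphi\in\T$, then
\begin{equation}\label{lamb}
-2\int_\Omega a\otimes b:S\varphi=\big((\curl a)b^\perp+(\curl b)a^\perp,\varphi\big).
\end{equation}
Indeed, $M=a\otimes b+b\otimes a-(a\cdot b)I$ is continuous on $\overline\Omega$ by Remark \ref{reg}. Its divergence is the bounded field on the right of \eqref{lamb}, and $Mn\cdot\varphi=0$ on $\partial\Omega$. In particular, $(\partial_tU,\varphi)=\int U\otimes U:S\varphi$.

We choose coordinates such that $x_0=0$ and $\Omega$ contains $\{x_2>C|x_1|^{1+\beta}\}$ near the origin. The vector $A=U_0(0)\ne0$ is then horizontal. Fix a smooth vector field $g$, compactly supported in $\{|y|<1,\ y_2>1/2\}$, with
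\[
\int g\,dy=-A,\qquad\int y^\perp\cdot g\,dy=0,
\]
and set $g_r=r^{-2}g(\cdot/r)$. For a rigid field $R$ we have $(g_r,R)=-A\cdot R(0)$. If $R$ is given by \eqref{korn} at the origin, Lemma \ref{vanish} yields $|R(0)|\le Cr\|S\varphi\|_\infty$. Therefore $|(g_r,\varphi)|\le C_0r\|S\varphi\|_\infty$ for all $\varphi\in\T$. We fix $\lambda>0$ with $4C_0\lambda\le|A|^2$ and define the drag force $G(t)=4t^3g_{\lambda t}$. It satisfies
\begin{equation}\label{cost}
|(G(t),\varphi)|\le|A|^2t^4\|S\varphi\|_\infty .
\end{equation}
From now on $t$ is small and the constants may depend on $\lambda$.

We next build the wake of this force. Let $\vartheta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We set
\[
m(t,x)=\int_0^t\vartheta\big(s\,t^{-1-\beta/2}\big)\,G\big(s,x-(t-s)A\big)\,ds .
\]
On the support of $m(t)$, we have $|x|\le Ct$ and $x_2\ge\lambda t^{1+\beta/2}/2$. This support is thus a compact subset of $\Omega$. Moreover, $(\partial_t+A\cdot\nabla)m=G+G_1$, where $G_1$ comes from the time derivative of the cutoff. For $1\le p\le2$ and $\sigma=2-2/p$, we have $\|\nabla^jG(s)\|_{L^p}\le Cs^{3-j-\sigma}$. By integration,
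\begin{gather*}
\|m\|_{L^p}+t\|\nabla m\|_{L^p}\le Ct^{4-\sigma},\qquad\int m\,dx=-t^4A+o(t^4),\\
\|G_1\|_{L^p}\le Ct^{-1}t^{(1+\beta/2)(4-\sigma)}\le Ct^{3-\sigma+\beta}.
\end{gather*}
Let $w_1=\PP m$, so that $\curl w_1=\curl m$. Since $(\curl m)A^\perp=A\cdot\nabla m-\nabla(A\cdot m)$, we deduce from \eqref{lamb} that
\[
(\partial_tw_1,\varphi)-2\int_\Omega U\otimes w_1:S\varphi=(G+G_2,\varphi),\qquad G_2=G_1+(\curl m)(U-A)^\perp+\omega w_1^\perp .
\]
By Remark \ref{reg}, there is $\gamma\in(0,\beta]$ such that $|U-A|\le Ct^\gamma$ on the support of $m$. Hence $\|G_2\|_{L^p}\le C_pt^{3-\sigma+\gamma}$ for $1<p\le2$. We define
\[
w_2(t)=-\int_0^t\PP G_2\,ds,\qquad w=w_1+w_2,\qquad v=U+w .
\]
The choice $p=2$ gives $\|w\|\le Ct^3$. The choice $\sigma=\gamma/2$ gives $\|w_2\|_{L^1}\le Ct^{4+\gamma/2}$. Together with \eqref{cost}, these bounds yield
\[
\Big|(\partial_tv,\varphi)-\int_\Omega v\otimes v:S\varphi\Big|=\Big|(G,\varphi)-\int_\Omega(2U\otimes w_2+w\otimes w):S\varphi\Big|\le\big(|A|^2+o(1)\big)t^4\|S\varphi\|_\infty,
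\]
where $o(1)$ does not depend on $\varphi$. On the other hand,
\[
\|U_0\|^2-\|v\|^2=-2(U,m)-2(U,w_2)-\|w\|^2=\big(2|A|^2+o(1)\big)t^4 .
\]
It remains to take $t_1$ small. \qed

\subsection{Proof of Theorem \ref{stop}}
Since $\Omega$ is not a disc, $H$ contains no nonzero rigid field. The Korn inequality thus gives $\|\varphi\|\le C_2\|S\varphi\|_\infty$ on $\T$. Let $v$ be given on $[0,t_1]$ by Proposition \ref{drag}, and let $e_1=\|U_0\|^2-\|v(t_1)\|^2>0$. By Proposition \ref{nec}, we can pick $\bar v\in\Sol(v(t_1))$. We set $T=t_1+C_2\|U_0\|/e_1$ and, for $t\ge t_1$,
\[
k(t)=\frac{(T-t)_+}{T-t_1},\qquad v(t)=k(t)\,\bar v\Big(\int_{t_1}^tk\Big).
\]
For $t>t_1$, the left-hand side of \eqref{S} is at most
\[
|k'|\,\|\bar v\|\,\|\varphi\|+k^2\big(\|v(t_1)\|^2-\|\bar v\|^2\big)\|S\varphi\|_\infty\le\big(e_1+\|v(t_1)\|^2-\|v(t)\|^2\big)\|S\varphi\|_\infty .
\]
Hence $v\in\Sol(U_0)$. Moreover $\|v(t)\|\le\|v(t_1)\|$ for $t\ge t_1$. \qed

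\section{Construction of smooth flows}\label{secjet}

In this section, $\Omega$ is any bounded Lipschitz domain. For $u\in C^\infty(I;\D)$, we set
\[
\E(u)=\PP(\partial_tu+u\cdot\nabla u).
\]
Such a field solves \eqref{NS}, \eqref{N} for every $\alpha$, with the force $\E(u)-\eps\Delta u$.

A \emph{loop} is a smooth positively oriented Jordan curve $\Gamma$ whose closed interior $\hat\Gamma$ lies in $\Omega$. We denote by $L$ its length, by $\kappa$ its curvature and by $r$ the signed distance to $\Gamma$, positive inside. Near $\Gamma$, the fields $\nu=\nabla r$ and $\tau=-\nabla^\perp r$ extend the inward normal and the tangent. The \emph{jet} of area $h$ along $\Gamma$ is
\[
J_h[\Gamma]=h^{-1/2}\,\mathbf 1_{\{|r|<h/(2L)\}}\,\tau .
\]
For small $h$ it has norm one in $L^2$, and it tends to zero in $L^1$. Here is the main result of this section.

\begin{theoreme}\label{real}
Let $v\in C^\infty([0,T];\D)$, $f\in C([0,T];H)$ and $e\in C^1([0,T])$ with $e>0$. Assume that
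\begin{equation}\label{hyp}
\frac d{dt}\big(\|v\|^2+e\big)=2(f,v),\qquad|(\E(v)-f,\varphi)|\le e\,\|S\varphi\|_\infty\quad\text{for all }\varphi\in\T .
\end{equation}
Then for every $\delta>0$, there are a loop $\Gamma$, positive constants $V$, $C$ and, for all small $h$, fields $u_h\in C^\infty([0,T];\D)$ such that
\begin{gather*}
\sup_{[0,T]}\|u_h-v\|_{L^1}+\int_0^T\|\E(u_h)-f\|\,dt\le\delta,\qquad\int_0^T\|\Delta u_h\|\,dt\le Ch^{-2},\\
\|u_h(0)-v(0)\|\le\sqrt{e(0)}+\delta,\qquad\|u_h(T)-v(T)-VJ_h[\Gamma]\|\le\delta .
\end{gather*}
\end{theoreme}

\begin{rem}\label{jumps}
We may use fields which are piecewise smooth in time, with finitely many jumps. Indeed, a convolution in time with a narrow kernel makes them smooth. Up to an arbitrarily small error, it increases the $L^1_tL^2_x$ norm of $\E(u)-f$, or of $\E(u)-\eps\Delta u$, at most by the sum of the $L^2$ norms of the jumps. Up to such an error, it does not increase the other quantities in Theorem \ref{real}.
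\end{rem}

\subsection{The force exerted by a loop}
Let $\tilde\kappa$ be a smooth extension of $\kappa$. We set
\begin{equation}\label{F}
F_\Gamma=-L^{-1}\PP\big(\mathbf 1_{\hat\Gamma}\nabla\tilde\kappa\big)\in H .
\end{equation}
If $\varphi$ is smooth and divergence free near $\hat\Gamma$, we have
\begin{equation}\label{Fphi}
-\frac1L\int_{\hat\Gamma}\nabla\tilde\kappa\cdot\varphi=\frac1L\int_\Gamma\kappa\,\nu\cdot\varphi\,ds=-\frac1L\int_\Gamma S\varphi\,\tau\cdot\tau\,ds .
\end{equation}
Thus $F_\Gamma$ does not depend on the extension. By \eqref{F}, it depends continuously on $\Gamma$ for the $C^\infty$ topology.

\begin{lem}\label{dual}
Let $g\in H$ be such that $|(g,\varphi)|\le\|S\varphi\|_\infty$ for all $\varphi\in\T$. Then $g$ belongs to the closed convex hull in $H$ of the fields $F_\Gamma$.
\end{lem}

\begin{proof}
Otherwise there is $\varphi\in H$ with $(g,\varphi)>M=\sup_\Gamma(F_\Gamma,\varphi)$. Let $\varphi_\sigma$ be its convolution with a nonnegative mollifier supported in $B(0,\sigma)$. If $\hat\Gamma$ is at distance more than $\sigma$ from $\partial\Omega$, we average over the translates of $\Gamma$ and get from \eqref{Fphi}
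\[
-\frac1L\int_\Gamma S\varphi_\sigma\,\tau\cdot\tau\,ds\le M .
\]
We take for $\Gamma$ small and increasingly thin ellipses centered at $x$, with major axis along a unit vector $\xi$. This gives $-S\varphi_\sigma(x)\xi\cdot\xi\le M$. Since $S\varphi_\sigma$ is a trace free symmetric $2\times2$ matrix, $|S\varphi_\sigma(x)|\le M$. Letting $\sigma\to0$, we find $\varphi\in\T$ and $\|S\varphi\|_\infty\le M<(g,\varphi)$, which is a contradiction.
\end{proof}

\subsection{Two operations on a jet}
The first lemma describes a jet which is carried by a background flow. For a function $k\in L^2(\R)$ with compact support, we write $[k]_h=h^{-1/2}k(Lr/h)\tau$. This field is divergence free and $\|[k]_h\|\to\|k\|_{L^2(\R)}$. Note that $J_h[\Gamma]=[\mathbf 1_{(-1/2,1/2)}]_h$.

\begin{lem}\label{carry}
Let $I$ be a compact interval and $B\in C^\infty(I;\D)$. Let $\Gamma_t$ be a loop transported by $B$, and let $V(t)>0$ be such that $V(t)L(t)$ is constant. Let $k(t,\zeta)$ be smooth and compactly supported in $I\times\R$. Then for small $h$ there is $u_h\in C^\infty(I;\D)$ such that, in $L^2$ and uniformly on $I$,
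\begin{align*}
u_h&=B+V[k]_h+o(1),\qquad h^2\Delta u_h=VL^2[\partial_\zeta^2k]_h+o(1),\\
\E(u_h)&=\E(B)+V^2\|k\|_{L^2(\R)}^2F_{\Gamma_t}+V[\partial_tk]_h+o(1).
\end{align*}
\end{lem}

The second one moves the jet from one loop to another.

\begin{lem}\label{transfer}
Let $B\in C^\infty([0,t_1];\D)$ and $V,\delta>0$. Let $\Gamma$, $\Gamma'$ be two loops and let $\Gamma'_t$ be the transport of $\Gamma'$ by $B$. There are $\theta_0$ and $C$ such that for small $h$, with $\theta=\theta_0\sqrt h$, there is $u_h\in C^\infty([0,\theta];\D)$ satisfying $\|u_h-B\|_{L^1}\le C\sqrt h$, $\|\Delta u_h\|\le Ch^{-2}$ and
\[
\|u_h(0)-B(0)-VJ_h[\Gamma]\|+\|u_h(\theta)-B(\theta)-VJ_h[\Gamma'_\theta]\|+\int_0^\theta\|\E(u_h)\|\,dt\le\delta .
\]
\end{lem}

We derive Theorem \ref{real} from these lemmas before proving them.

\subsubsection*{Proof of Theorem \ref{real}}
Let $g=(f-\E(v))/e$. By \eqref{hyp}, we have $e'=2e\,(g,v)$, and Lemma \ref{dual} applies to each $g(t)$. Fix a small $\sigma>0$. Using a partition of unity in time, we find finitely many loops $\Gamma^j$, with forces $F_j$, and smooth weights $\lambda_j(t)\ge0$ with sum one, such that $\|\sum\lambda_jF_j-g\|\le\sigma$. We choose $\tilde F_j\in\D$ with $\|\tilde F_j-F_j\|\le\sigma$, and we define $e_*$ by
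\[
e_*'=2e_*\sum_j\lambda_j(F_j,v),\qquad e_*(0)=e(0).
\]
Then $e_*=e+O(\sigma)$. Here and below, the constant in $O(\sigma)$ depends only on $v$, $f$, $e$ and $T$.

We cut $[0,T]$ into $N$ equal intervals. We cut each of them, say $I$, into subintervals of lengths $\int_I\lambda_j$, and we let $j(t)$ be the index of the subinterval containing $t$. As $N\to\infty$, the function $\mathbf 1_{\{j(t)=j\}}$ converges weakly-$*$ to $\lambda_j$. We define the background flow
\[
B(t)=v(t)-\int_0^te_*\Big(\tilde F_{j(s)}-\sum_j\lambda_j\tilde F_j\Big)ds .
\]
It is smooth on each subinterval, and it converges to $v$ uniformly with all its space derivatives.

On each subinterval, let $\Gamma_t$ be the loop transported by $B$ which starts from the corresponding $\Gamma^j$. Then $F_{\Gamma_t}-F_{j(t)}\to0$ uniformly. Let $V(t)$ be the continuous positive function with $V(0)^2=e(0)$ such that $VL$ is constant on each subinterval. By \eqref{Fphi}, we have $L'=-L(F_{\Gamma_t},B)$, and so
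\[
(V^2)'=2V^2(F_{\Gamma_t},B).
\]
It follows that $V^2\to e_*$ uniformly. Consequently, as $N\to\infty$,
\[
\E(B)+V^2F_{\Gamma_t}=\E(v)+e_*\sum_j\lambda_j\tilde F_j+e_*\big(F_{j(t)}-\tilde F_{j(t)}\big)+o(1)=f+O(\sigma)+o(1).
\]
We fix $\sigma$ small and then $N$ large.

On each subinterval we apply Lemma \ref{carry}, with $k$ independent of $t$ and close to $\mathbf 1_{(-1/2,1/2)}$ in $L^2(\R)$. At the beginning of each subinterval but the first, we use instead, during a time $O(\sqrt h)$, the field of Lemma \ref{transfer} which takes the jet from the old loop to the new one. The number of subintervals is fixed. So the sum of the jumps and of the costs of the transfers is as small as we wish for small $h$, once $k$ and the tolerance in Lemma \ref{transfer} are suitably chosen. We conclude by Remark \ref{jumps}, with $\Gamma=\Gamma_T$ and $V=V(T)$. \qed

\subsubsection*{Proof of Lemma \ref{carry}}
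We first correct $B$ in a thin layer, so that it stretches the loop uniformly. Let $\gamma(t,\cdot):\R/\mathbb Z\to\Gamma_t$ be a smooth parametrization with constant speed $L(t)$. Then $\partial_t\gamma=B+a\tau$ on $\Gamma_t$, for a function $a$ which we extend smoothly. Near the loop, we set $B^\sharp=B-\nabla^\perp(ar)$. This field is divergence free and $\partial_t\gamma=B^\sharp(t,\gamma)$. Hence
\begin{equation}\label{stretch}
SB^\sharp\,\tau\cdot\tau=L'/L,\qquad SB^\sharp\,\nu\cdot\nu=-L'/L\qquad\text{on }\Gamma_t .
\end{equation}
Let $\zeta=Lr/h$, and let $\chi_0(\zeta)$ be a cutoff equal to one near the support of $k$. We define
\[
u_h=B+z+w,\qquad z=-\nabla^\perp\big(ar\chi_0(\zeta)\big),\qquad w=V[k]_h .
\]
The field $z=a(\zeta\chi_0)'\tau-r\chi_0\nabla^\perp a$ is a fixed smooth function of $(t,x,\zeta)$, supported in a layer $|r|\le Ch$. This gives the expansions of $u_h$ and $\Delta u_h$. In the layer we have $z\cdot\nabla r=O(h)$. We also have $(\partial_t+B\cdot\nabla)r=O(h)$, since this function vanishes on $\Gamma_t$. Thus $(\partial_t+(B+z)\cdot\nabla)\zeta$ is bounded, and $\E(B+z)=\E(B)+O(\sqrt h)$ in $L^2$.

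Near the support of $w$, we have $B+z=B^\sharp$. With $D=\partial_t+B^\sharp\cdot\nabla$, we get
\[
\E(u_h)=\E(B+z)+\PP\big(Dw+w\cdot\nabla B^\sharp+w\cdot\nabla w\big).
\]
The function $Dr$ vanishes on $\Gamma_t$. Since $|\nabla r|=1$, its normal derivative there is $SB^\sharp\nu\cdot\nu=-L'/L$. Therefore $D\zeta=O(r^2/h)=O(h)$ in the layer, and
\[
Dw+w\cdot\nabla B^\sharp=V[\partial_tk]_h+h^{-1/2}k\,\big(V'\tau+VD\tau+V\tau\cdot\nabla B^\sharp\big)+O(\sqrt h).
\]
By \eqref{stretch}, the tangential part of the last parenthesis is $V'+VL'/L=0$ on $\Gamma_t$. So this parenthesis equals $\mu_1\nu+O(h)$ in the layer, with $\mu_1$ smooth and independent of $h$. Moreover $w\cdot\nabla w=h^{-1}V^2k^2\tilde\kappa\nu$, where $\tilde\kappa$ is the curvature of the level lines of $r$.

It remains to project these two normal fields. Let $\mu$ be smooth and supported near $\Gamma_t$, let $k_1\in C_c^\infty(\R)$ and let $K_1(\zeta)=\int_{-\infty}^\zeta k_1$. Then
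\[
\PP\big(h^{-1}k_1(\zeta)\mu\nu\big)=-L^{-1}\PP\big(K_1(\zeta)\nabla\mu\big)\longrightarrow-L^{-1}\Big(\int k_1\Big)\PP\big(\mathbf 1_{\hat\Gamma_t}\nabla\mu\big)\quad\text{in }L^2 .
\]
We deduce that $\PP(h^{-1/2}k\mu_1\nu)=O(\sqrt h)$ and that $\PP(w\cdot\nabla w)\to V^2\|k\|^2_{L^2(\R)}F_{\Gamma_t}$, uniformly in time. \qed

\subsubsection*{Proof of Lemma \ref{transfer}}
We open the jet into a needle and send it along a track which leads from $\Gamma$ to $\Gamma'$. The needle follows the bends at a small cost, because a normal force on a thin layer is almost a gradient.

\emph{Step 1. The track.} Choose a loop $\Lambda$, longer than $\Gamma$ and $\Gamma'$, such that $\hat\Lambda$ is disjoint from $\hat\Gamma\cup\hat\Gamma'$. Let $\gamma:\R\to\Omega$ be a smooth curve with unit speed which runs on $\Gamma$, follows a simple arc to $\Lambda$ outside $\hat\Gamma\cup\hat\Lambda$, makes many turns on $\Lambda$, follows a simple arc to $\Gamma'$ outside $\hat\Lambda\cup\hat\Gamma'$, and then runs on $\Gamma'$. The loops are described positively.

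At time $t\in[s_0,s_1]$, the needle occupies the arc $\gamma([t,t+l(t)])$. It lies on $\Gamma$ for $t=s_0$ and on $\Gamma'$ for $t=s_1$. Its length $l$ is smooth and monotone. It is at first a constant slightly smaller than the length of $\Gamma$, it is in the end a constant slightly smaller than the length of $\Gamma'$, and it varies only while the needle lies on $\Lambda$. The arc is thus embedded at all times. With enough turns on $\Lambda$, we can make $\int|l''|\,dt$ as small as we wish.

Let $b_0\in C_c^\infty((0,1))$ with $0\le b_0\le1/2$ be close to $1/2$ in $L^1(0,1)$. With $y=(s-t)/l(t)$, we define the half thickness and the speed by
\[
b(t,s)=b_0(y)/l(t),\qquad c(t,s)=1+l'(t)y .
\]
They satisfy $b_t+(cb)_s=0$ and $c_t+cc_s=l''y$, where subscripts denote derivatives.

\emph{Step 2. The profile.} Let $\Theta$ be the convolution of $\frac12\operatorname{sign}$ with an even nonnegative mollifier at scale $\eta$, supported in $[-\eta,\eta]$. We set
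\[
\Theta_\pm=\Theta(\zeta\pm b),\qquad\chi=\Theta_+-\Theta_-,\qquad\Xi=\int_0^\zeta\chi\,d\zeta .
\]
Then $0\le\chi\le1$, $\Xi_b=\Theta_++\Theta_-$, and $\Xi=\pm b$ for $\pm\zeta\ge b+\eta$. The tangential and normal profiles are $Y_1=c\chi$ and $Y_2=-(c\Xi)_s$. Using the equations for $b$ and $c$, we find that $\rho=\partial_tY_1+Y_1\partial_sY_1+Y_2\partial_\zeta Y_1$ is given by
\begin{align*}
\rho={}&l''y\chi+cc_s\big[\chi(\chi-1)-(b+\Xi)\Theta_+'-(b-\Xi)\Theta_-'\big]\\
&+c^2b_s\big[(2\Theta_+-1)\Theta_-'-(2\Theta_-+1)\Theta_+'\big].
\end{align*}
We estimate the three terms in $L^2(ds\,d\zeta)$. The first one has norm at most $|l''|$. Since $|b\pm\Xi|\le2\eta$ on the support of $\Theta'_\pm$, the first bracket is bounded uniformly in $\eta$. It vanishes unless $b>0$ and $||\zeta|-b|\le\eta$, so the second term is $O(\sqrt\eta)$. The second bracket vanishes when $b\ge\eta$, and its square has an integral in $\zeta$ at most $C/\eta$. Since $b$ is smooth and nonnegative, $b_s^2\le Cb$. The square of the norm of the third term is thus at most $C|\{s,\ 0<b<\eta\}|$, which tends to zero with $\eta$. We can therefore fix $l$, and then $\eta$, such that
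\begin{equation}\label{rho}
V\int_{s_0}^{s_1}\|\rho\|_{L^2(ds\,d\zeta)}\,dt\le\delta/4 .
\end{equation}

\emph{Step 3. The needle in a fluid at rest.} By compactness, $x=\gamma(s)+r\nu(s)$ defines coordinates around the needle for $|r|<r_0$, with $r_0$ independent of $t$. Here $\tau=\gamma'$, $\nu=\tau^\perp$ and $\tau'=\kappa\nu$. Let $\chi_1(r)$ be a cutoff supported in $(-r_0,r_0)$ and equal to one near $0$. With $\zeta=r/h$, we set
\[
Y=-\nabla^\perp\big(h\chi_1c\,\Xi\big)=\big(\chi_1Y_1+h\chi_1'c\,\Xi\big)\tau+\frac{h\chi_1Y_2}{1-\kappa r}\,\nu .
\]
This field belongs to $\D$, because $\Xi=0$ where $b=0$. Outside a layer $|r|\le Ch$, it is $O(h)$ together with its derivatives. In the layer,
\[
\partial_t+Y\cdot\nabla=\partial_t+(1-\kappa r)^{-1}(Y_1\partial_s+Y_2\partial_\zeta),
\]
so that the acceleration is $\rho\tau+\kappa Y_1^2\nu+O(h)$. Setting $q=h\chi_1\kappa\int_{-\infty}^\zeta Y_1^2\,d\zeta$, we obtain, uniformly in $\Omega$,
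\begin{equation}\label{needle}
\partial_tY+Y\cdot\nabla Y=\nabla q+\rho\tau+O(h).
\end{equation}
The $L^2$ norms of $Y$, $|Y|^2$ and $\nabla q$ are $O(\sqrt h)$, and $\|Y\|_{L^1}=O(h)$.

\emph{Step 4. The background.} Let $M=Vh^{-1/2}$, $\theta=(s_1-s_0)/M$ and $Z(t)=MY(s_0+Mt)$. Let $X(t,\cdot)$ be the flow of $B$. It preserves the area and it is the identity up to $O(\theta)$ in every $C^j$ norm. We define $u_h\in C^\infty([0,\theta];\D)$ by
\[
(u_h-B)\circ X=DX\,Z .
\]
The bounds on $\|u_h-B\|_{L^1}$ and $\|\Delta u_h\|$ follow from the form of $Y$. The trajectories of $u_h$ are the images by $X$ of those of $Z$, and hence
\[
(\partial_tu_h+u_h\cdot\nabla u_h)\circ X=\partial_t^2X+2D\partial_tX\,Z+D^2X(Z,Z)+DX(\partial_tZ+Z\cdot\nabla Z).
\]
Since $M\sqrt h$ and $\theta M^2\sqrt h$ are bounded, the first three terms are bounded in $L^2$. In the last one we insert \eqref{needle}. Up to another bounded term, we can replace $M^2DX\nabla q$ by $M^2(DX^t)^{-1}\nabla q$, which is a gradient composed with $X$. We integrate over $[0,\theta]$ and get from \eqref{rho}
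\[
\int_0^\theta\|\E(u_h)\|\,dt\le\delta/4+o(1).
\]
Finally, $c=1$ at the times $s_0$ and $s_1$. Hence $Z(0)$ and $Z(\theta)$ are within $\delta/4$ of $VJ_h[\Gamma]$ and $VJ_h[\Gamma']$ in $L^2$, provided the end values of $l$ were taken close enough to the two lengths, $b_0$ close enough to $1/2$, and $\eta$ small enough. The map $X(\theta,\cdot)$ changes distances by a factor $1+O(\theta)$, so it takes $J_h[\Gamma']$ to $J_h[\Gamma'_\theta]+o(1)$. \qed

\section{Proof of Theorem \ref{char}}\label{secchar}

Part (ii) follows from part (i), Proposition \ref{nec} and Lemma \ref{vanish}. To prove (i), let $v\in\Sol(u_0)$ and $T,\sigma>0$. For a function of time, we write $\langle a\rangle(t)=\int j_\sigma(s)a(t+s)\,ds$, where $j_\sigma$ is a smooth probability density supported in $(0,\sigma)$.

Let $v_1=\langle v\rangle\in C^\infty([0,T];H)$. The matrix $\langle v\otimes v\rangle-v_1\otimes v_1$ is nonnegative, and its trace has integral $\langle\|v\|^2\rangle-\|v_1\|^2$. By averaging \eqref{S}, we thus obtain
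\[
\Big|(\partial_tv_1,\varphi)-\int_\Omega v_1\otimes v_1:S\varphi\Big|\le\big(\|u_0\|^2-\|v_1\|^2\big)\|S\varphi\|_\infty .
\]
As $\sigma\to0$, the field $v_1$ converges weakly to $v$, uniformly on $[0,T]$. Since $\|v_1(0)\|\le\|u_0\|$, we also have $v_1(0)\to u_0$ strongly.

Take an orthonormal basis of $H$ made of elements of $\D$, and let $v_2$ be the projection of $v_1$ on its first $N$ vectors. Then $v_2\to v_1$ in $C^1([0,T];H)$ as $N\to\infty$. We set
\[
f=\partial_t(v_2-v_1),\qquad e(t)=\|u_0\|^2+\sigma-\|v_2(t)\|^2+2\int_0^t(f,v_2)\,ds .
\]
We have $(\E(v_2)-f,\varphi)=(\partial_tv_1,\varphi)-\int v_2\otimes v_2:S\varphi$ and
\[
\Big|\int_\Omega(v_2\otimes v_2-v_1\otimes v_1):S\varphi\Big|\le2\|u_0\|\,\|v_2-v_1\|\,\|S\varphi\|_\infty .
\]
For large $N$, the triple $(v_2,f,e)$ therefore satisfies \eqref{hyp} with $e>0$. Moreover $e(0)$, $\|v_2(0)-u_0\|$ and $\int_0^T\|f\|$ are as small as we wish if $\sigma$ is small and $N$ is large.

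We apply Theorem \ref{real} with $T=i\in\mathbb N$ and with $\sigma$, $\delta$ tending to zero. This gives fields $u_i\in C^\infty([0,i];\D)$ such that
\[
\|u_i(0)-u_0\|+\int_0^i\|\E(u_i)\|\,dt\to0 .
\]
They are bounded in $L^2$ by the energy identity. They are close in $L^1$ to the corresponding $v_2$, and so they converge weakly to $v$. We extend them smoothly to all times. It remains to set $u^\eps=u_{i(\eps)}$, where $i(\eps)\to\infty$ so slowly that $\eps\int_0^{i(\eps)}\|\Delta u_{i(\eps)}\|\,dt\to0$. \qed

\section{Proof of Theorem \ref{main}}\label{secmain}

In case (i), Proposition \ref{nec} and Theorem \ref{uniq} show that the whole family converges weakly to $U$. Then, uniformly on $[0,T]$,
\[
\|u^\eps-U\|^2\le2\|U_0\|^2-2(u^\eps,U)+o(1)\to0 .
\]

In case (ii), let $v$ and $T$ be given by Theorem \ref{stop}, and let $\delta\in(0,1/4)$. We perform the construction of section \ref{secchar} on $[0,T]$, with $\sigma\le\delta$. Since $v$ vanishes after $T$, we have $v_2(T)=0$. We obtain, for all small $h$, fields $u_h$ such that
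\[
\|u_h(0)-U_0\|+\int_0^T\|\E(u_h)\|\,dt+\|u_h(T)-VJ_h[\Gamma]\|\le\delta,\qquad\int_0^T\|\Delta u_h\|\,dt\le C_\delta h^{-2}.
\]
By the energy identity, $V\le\|U_0\|+1$. We tie $h$ to the viscosity by
\[
\eps=\lambda h^2,\qquad\lambda=\delta/C_\delta,
\]
so that the viscous term costs at most $\delta$ on $[0,T]$. At time $T$, almost all the energy is in the jet. We shall move it to a very long loop, on which it is thin enough to be dissipated.

By truncating a solution of the heat equation on the line, we find $s_*$ and a smooth compactly supported function $K(s,\zeta)$ on $[0,s_*]\times\R$ such that, with $L^2(\R)$ norms, $\|K(s)\|\le1$ and
\[
\|K(0)-\mathbf 1_{(-1/2,1/2)}\|+\int_0^{s_*}\|\partial_sK-\partial_\zeta^2K\|\,ds+\|K(s_*)\|\le\delta .
\]
Let $\Gamma'$ be the boundary of a comb with $N$ teeth of fixed length and of width proportional to $1/N$, rounded by rescaled copies of fixed smooth arcs. Its length $L$ is at least $cN$. Its curvature has an extension with $|\nabla\tilde\kappa|\le CN^2$, so that $\|F_{\Gamma'}\|\le CN$ by \eqref{F}. We fix $N$ so large that $t_*=s_*/(\lambda L^2)$ satisfies $t_*(1+\|F_{\Gamma'}\|)\le\delta$.

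After time $T$, we first apply Lemma \ref{transfer} with $B=0$ to go from $\Gamma$ to $\Gamma'$. This lasts a time $\theta=O(\sqrt h)$ during which $\eps\Delta u_h$ is bounded in $L^2$, so the viscous cost tends to zero with $h$. We then apply Lemma \ref{carry} on $\Gamma'$ during the time $t_*$, with $B=0$ and $k(t,\zeta)=K(\lambda L^2(t-T-\theta),\zeta)$. In this phase
\[
\E(u_h)-\eps\Delta u_h=V^2\|k\|^2_{L^2(\R)}F_{\Gamma'}+V[\partial_tk-\lambda L^2\partial_\zeta^2k]_h+o(1),
\]
whose norm in $L^1_tL^2_x$ is at most $(V^2+V)\delta+o(1)$. At the end $\|u_h\|\le V\delta+o(1)$, and we jump to zero.

By Remark \ref{jumps}, for every sufficiently small $\eps$ we have obtained a smooth solution which vanishes for $t\ge T_*=T+1$. Its datum is within $C\delta$ of $U_0$ and its force is at most $C\delta$ in $L^1(0,\infty;L^2)$, where $C$ depends only on $\|U_0\|$. We let $\delta$ tend to zero slowly with $\eps$. The resulting family is admissible. It converges weakly to $v$, as in section \ref{secchar}, since it is small in $L^1$ after time $T$. Finally, $2\|Su\|^2=\|\nabla u\|^2$ on $\D$, and \eqref{energy} gives
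\[
\eps\int_0^{T_*}\|\nabla u^\eps\|^2\,dt=\frac12\|u^\eps(0)\|^2+\int_0^{T_*}(f^\eps,u^\eps)\,dt\longrightarrow\frac12\|U_0\|^2 .
\]
This proves (ii). \qed

\begin{rem}\label{cyl}
Theorem \ref{main} also holds for three-dimensional Leray-Hopf solutions in $\Omega\times\R/\mathbb Z$ and the Euler flow $(U,0)$. For (ii), we use the same fields. For (i), we repeat the proof of Proposition \ref{nec} with test fields $(\varphi,0)$, $\varphi\in\T$. It shows that the vertical average of the horizontal part of any weak limit belongs to $\Sol(U_0)$. This average is thus $U$, and the energy inequality gives the strong convergence as above.
\end{rem}

\end{document}
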